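\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[subsection]
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Hor}{Hor}
\DeclareMathOperator{\Ver}{Ver}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\jap}[1]{\langle #1\rangle}

\begin{document}

\title[Sharp decay of Vlasov fields]{Sharp decay of Vlasov fields on asymptotically hyperbolic manifolds, with and without trapping}
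\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove sharp pointwise decay estimates for the spatial density of a Vlasov field on asymptotically hyperbolic manifolds of any dimension $n$. No sign is imposed on the curvature in a compact region. Trapped geodesics are allowed if they have no conjugate points and no bounded normal Jacobi fields. Under bounded geometry, the density and all its derivatives decay like $t^{-n}$. If all particles have speed at least $\alpha>0$, the derivatives of order $k$ decay like $t^{-1-k}e^{-\mu\alpha t}$. The optimal exponent is $\mu=n-1$ without trapping, and $\mu=\min\{n-1,Q\}$ in negative curvature, where $Q$ is the escape rate of the geodesic flow. In both cases the power of $t$ is optimal too. When the trapped set is hyperbolic, derivatives of all orders decay locally if and only if trapped geodesics have no conjugate points.
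\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a smooth, complete, connected Riemannian manifold of dimension $n\ge2$, and let $X$ be the generator of its geodesic flow $\phi_t$. A gas of free particles on $M$ is described by a solution of the \emph{Vlasov equation}
$$\partial_tf+Xf=0$$
on $[0,\infty)\times TM$. This paper is about the pointwise decay of the \emph{spatial density}
$$\rho(f)(t,x):=\int_{T_xM}f(t,x,v)\,dv$$
and of its derivatives, when the curvature of $M$ tends to $-1$ at infinity.

This problem was studied by A.~Velozo Ruiz and R.~Velozo Ruiz \cite{VV}. Their main result \cite[Theorem 1.3]{VV} concerns asymptotically hyperbolic surfaces which are both non-trapping and negatively curved, and data compactly supported in $\{|v|\ge\alpha\}$ with $\alpha>0$. It bounds the density and its radial derivative by $e^{-\alpha t}$, and its normalized angular derivative by $e^{-2\alpha t}$.

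We show that the exact rates in that setting are $t^{-1}e^{-\alpha t}$, $t^{-2}e^{-\alpha t}$ and $t^{-1}e^{-2\alpha t}$, respectively. We obtain the corresponding rates in every dimension, and we treat derivatives of every order, slow particles, and data without compact support. Our main point is that \emph{either of the two geometric hypotheses, non-trapping and negative curvature, can be removed, but not both}. They are replaced by a single condition on the Jacobi fields along trapped geodesics. The decay rate then results from a competition between the expansion of the ends and the escape from the trapped set.

\subsection{Vlasov fields on asymptotically hyperbolic manifolds}

\subsubsection{The geometric backgrounds}
Geodesics have unit speed and, unless they are called segments, are defined on $\R$. We write $\gamma_\xi$ for the geodesic with initial vector $\xi$ in the unit tangent bundle $SM$. We use an intrinsic definition, of the kind found in \cite{Ba}.

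\begin{definition}\label{def:ah}
We call $(M,g)$ \emph{asymptotically hyperbolic of order $\beta>0$} if there is a compact domain $K$, with smooth strictly convex boundary $\Sigma\neq\emptyset$, such that
\begin{enumerate}[(a)]
\item the outward normal exponential map $[0,\infty)\times\Sigma\to\overline{M\setminus K}$ is a diffeomorphism;
\item outside $K$, the sectional curvatures are negative and equal to $-1+O(e^{-\beta r})$, where $r:=d(\cdot,K)$.
\end{enumerate}
It has \emph{bounded geometry} if all covariant derivatives of the curvature tensor are bounded.
\end{definition}

The manifolds of \cite{VV} satisfy this definition with $\beta>2$; see Appendix \ref{app:class}. Smooth conformally compact metrics with curvature tending to $-1$ satisfy it with $\beta=1$, and have bounded geometry. We fix $K$ so large that
\begin{equation}\label{normalization}
\sec\le-\tfrac14,\qquad \nabla^2r\ge\tfrac12(g-dr^2)\qquad\text{on }M\setminus K,
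\end{equation}
which is possible by \eqref{hess} below. The \emph{angular gradient} $\nabla^\top$ is the part of the gradient orthogonal to $\nabla r$. On $K$ we set $\nabla^\top=\nabla$.

\begin{definition}
A geodesic is \emph{trapped} if it is bounded in at least one time direction, and $M$ is \emph{non-trapping} if it has no trapped geodesic. We say that $M$ satisfies \emph{condition} (H) if no trapped geodesic has a pair of conjugate points, or a non-zero normal Jacobi field that is bounded on $\R$.
\end{definition}

Condition (H) is vacuous on non-trapping manifolds. It also holds on all negatively curved manifolds, by convexity of $|J|^2$ for Jacobi fields $J$.

The \emph{trapped set} $\Lambda\subset SM$ is the union of the orbits that are bounded in both directions. It contains the limit set of every bounded half-orbit, so it is empty exactly when $M$ is non-trapping. We measure the strength of trapping by the Liouville volume
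$$V(s):=\vol\{\xi\in SM:\gamma_\xi([0,s])\subset K\},\qquad Q:=-\limsup_{s\to\infty}s^{-1}\log V(s).$$
The number $Q\in[0,\infty]$ is the \emph{escape rate}.

\subsubsection{The initial data}
The Vlasov field with datum $f_0$ is $f(t)=f_0\circ\phi_{-t}$. For $f_0\in C^k(TM)$ and $\alpha>0$ we set
$$\|f_0\|_k:=\sup_{TM}\,(e^{r}+|v|)^N\sum_{j\le k}|\overline\nabla{}^jf_0|,\qquad \D_\alpha:=\{(x,v)\in TM:|v|\ge\alpha\}.$$
Here $\overline\nabla$ is the connection of the Sasaki metric, and $N$ is a sufficiently large number depending only on $(M,g)$ and $k$. For data supported in a fixed compact set, $\|\cdot\|_k$ is equivalent to the $C^k$ norm.

\subsection{The main results}
Implicit constants may depend on $(M,g)$ and on the parameters $k,\alpha,q$, but not on $t$, $x$ or $f_0$. All estimates are for $t\ge1$ and $x\in M$. We abbreviate $r=r(x)$ and $\jap r=(1+r^2)^{1/2}$.

\subsubsection{Decay on non-trapping manifolds}
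The first theorem makes no assumption on derivatives of the curvature, so it covers the whole class considered in \cite{VV}.

\begin{theorem}[Decay without trapping]\label{thm:nontrap}
Let $(M,g)$ be non-trapping and asymptotically hyperbolic of order $\beta>0$. Let $k=0$, or let $k=1$ and $\beta>2$. Then
\begin{align*}
|\nabla^k\rho(f)(t,x)|&\lesssim t^{-n}\jap r^{n-1}e^{-(n-1)r}\|f_0\|_k,\\
|\nabla^k\rho(f)(t,x)|&\lesssim t^{-1-k}e^{-(n-1)\alpha t}\|f_0\|_k\qquad\text{if $f_0$ is supported in $\D_\alpha$}.
\end{align*}
If $\beta>2$, then moreover
\begin{align*}
|\nabla^\top\rho(f)(t,x)|&\lesssim t^{-n}\jap r^{n-1}e^{-nr}\|f_0\|_1,\\
|\nabla^\top\rho(f)(t,x)|&\lesssim t^{-1}e^{-n\alpha t}\|f_0\|_1\qquad\text{if $f_0$ is supported in $\D_\alpha$}.
\end{align*}
\end{theorem}

\begin{remark}
Positive curvature and conjugate points are allowed. For slow particles, \cite[Theorem 1.2]{VV} gives the rate $t^{-1}$ for $\nabla\rho(f)$ on the hyperbolic plane. Theorem \ref{thm:nontrap} improves this to $t^{-2}$.
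\end{remark}

\subsubsection{Decay in the presence of trapping}

\begin{theorem}[Decay of all derivatives]\label{thm:main}
Let $(M,g)$ be asymptotically hyperbolic of order $\beta>0$, with bounded geometry, and assume \textup{(H)}. Then $Q>0$. Let $q>0$ be any number such that $V(s)=O(e^{-qs})$, for instance any $q<Q$, and put $\mu=\min\{q,n-1\}$. For every $k\ge0$,
\begin{align}
|\nabla^k\rho(f)(t,x)|&\lesssim t^{-n}\jap r^{n-1}e^{-(n-1)r}\|f_0\|_k,\label{poly}\\
|\nabla^k\rho(f)(t,x)|&\lesssim t^{-1-k}e^{-\mu\alpha t}e^{-(n-1-\mu)r}\|f_0\|_k\qquad\text{if $f_0$ is supported in $\D_\alpha$}.\label{expo}
\end{align}
If $\beta>1$, then moreover
\begin{align}
|\nabla^\top\rho(f)(t,x)|&\lesssim t^{-n}\jap r^{n-1}e^{-nr}\|f_0\|_1,\label{polyT}\\
|\nabla^\top\rho(f)(t,x)|&\lesssim t^{-1}e^{-\min\{q,n\}\alpha t}\|f_0\|_1\qquad\text{if $f_0$ is supported in $\D_\alpha$}.\label{expoT}
\end{align}
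\end{theorem}

\begin{remark}
Without trapping, $V(s)=0$ for large $s$ and every $q$ is admissible. Otherwise $-Q$ is the topological pressure on $\Lambda$ of minus the logarithmic unstable Jacobian. For a convex co-compact hyperbolic manifold with critical exponent $\delta_\Gamma$, one has $Q=n-1-\delta_\Gamma$.
\end{remark}

\subsubsection{Optimality of the rates and of the hypothesis}
Fix $\alpha>0$. Let $\cC_k(t)$ be the supremum of $\|\nabla^k\rho(f)(t)\|_{L^\infty}$ over smooth $f_0\ge0$, compactly supported in $\D_\alpha$, with $\|f_0\|_k\le1$. Define $\cC_\top(t)$ in the same way with $\nabla^\top$ and $\|f_0\|_1$.

\begin{theorem}[Optimality]\label{thm:sharp}
Let $(M,g)$ be asymptotically hyperbolic.
\begin{enumerate}[\upshape(a)]
\item For every $k\ge 0$ and all large $t$,
$$\cC_k(t)\gtrsim t^{-1-k}e^{-(n-1)\alpha t},\qquad \cC_\top(t)\gtrsim t^{-1}e^{-n\alpha t},\qquad \cC_0(t)\gtrsim t^{-1}V(\alpha t+2).$$
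\item Suppose that $M$ has negative curvature, bounded geometry, and a trapped geodesic. Then $V(s)\asymp e^{-Qs}$, and for every $k\ge0$ and all large $t$,
$$\cC_k(t)\asymp t^{-1-k}e^{-\min\{Q,n-1\}\alpha t}.$$
\item Under the hypotheses of Theorem \ref{thm:nontrap} or \ref{thm:main}, if $\|f_0\|_k<\infty$, then
$$\lim_{t\to\infty}t^n\rho(f)(t,x)=\int_{T_xM}f_0(\exp_xw,0)\,dw.$$
If also $f_0\ge0$ and $f_0(\cdot,0)\not\equiv0$, then $\|\nabla^k\rho(f)(t)\|_{L^\infty}\ge c\,t^{-n}$ for large $t$, with $c=c(f_0,k)>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Thus all the rates in time in Theorem \ref{thm:nontrap} are optimal for $\nabla^k\rho(f)$, and so is the exponential rate for $\nabla^\top\rho(f)$. Under the hypotheses of Theorem \ref{thm:main}, the bound $\cC_0(t)\lesssim t^{-1}e^{-\mu\alpha t}$ holds \emph{if and only if} $\mu\le n-1$ and $V(s)=O(e^{-\mu s})$.
\end{remark}

\begin{theorem}[The role of conjugate points]\label{thm:conj}
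Let $(M,g)$ be asymptotically hyperbolic, and suppose that $\Lambda$ is a hyperbolic set of the geodesic flow. Let $\alpha>0$.
\begin{enumerate}[\upshape(a)]
\item If no trapped geodesic has conjugate points, then $Q>0$, and \eqref{poly} and \eqref{expo} hold for all $k$ when $x$ and the support of $f_0$ lie in fixed compact sets. The constants depend on these sets.
\item If some trapped geodesic has conjugate points, then for every large $k$ there are a datum $f_0\in C^k$, compactly supported in $\D_\alpha$, and a ball $B\subset M$ such that
$$\limsup_{t\to\infty}e^{-t}\|\nabla^k\rho(f)(t)\|_{L^\infty(B)}=\infty.$$
\end{enumerate}
Moreover, there is such a surface, whose only bounded geodesic is a single closed one, with $\inf_{t\ge0}\rho(f)(t,x_0)>0$ for some $x_0$ and some smooth datum compactly supported in $\D_\alpha$.
\end{theorem}

\begin{remark}
In case (a), condition (H) can fail only through a bounded Jacobi field on a geodesic trapped in exactly one direction. This is an analogue of the boundary conjugate points of \cite{EG}. We do not know whether the estimates are then uniform in $x$. We have not tried to optimize $N$.
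\end{remark}

\subsubsection{Previous results}
The closest work is \cite{VV}. Besides the results quoted above, it outlines an extension to $\mathbb H^n$, and its appendix bounds the density by $C_\epsilon e^{-(n-1)(1-\epsilon)\alpha t}$ on non-trapping manifolds of dimension $n$. The Euclidean rate $t^{-n}$ goes back to Bardos and Degond \cite{BD}, and Salort \cite{Sa} studied dispersion for non-trapping asymptotically flat metrics.

For hyperbolic trapped sets, the decay of $V$ is due to Bowen and Ruelle \cite{BR} and Young \cite{Yo}, and a theory of resonances was developed by Dyatlov and Guillarmou \cite{DG}. The example in Theorem \ref{thm:conj} shows that hyperbolicity alone does not give pointwise decay. On closed negatively curved manifolds, Chaubet, Han-Kwan and Rivi\`ere \cite{CHR} studied nonlinear Vlasov equations by means of exponential mixing. Topological pressure also appears in Moy's $L^2$ analysis of spherical means on universal covers of Anosov manifolds \cite{Mo}.

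\subsection{Ingredients of the proof}
We parametrize particles by the length $\ell=t|v|$ that they have travelled. This produces all the powers of $t$. Without trapping, we follow \cite{VV} in estimating the velocity support and integrating by parts in the fibres. The difference is that we use the unstable vector field of hyperbolic space in place of that of $M$. This vector field is insensitive to conjugate points, and requires no regularity of invariant distributions.

With trapping, condition (H) makes the index form uniformly positive along every trajectory, once an initial piece is discarded. The condition is modelled on Eberlein's characterization of Anosov geodesic flows \cite{Eb}; for the link between hyperbolicity and a gap in the second variation, compare \cite{AMB}. We then change variables from velocity to position, as in \cite{BD}, and show that all logarithmic derivatives of the Jacobian are bounded independently of the length. Finally, we drag the endpoint of a geodesic from $x$ to an arbitrary point of $K$. This compares the velocity support in one fibre with its average over $K$, which is given by $V$.

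\subsection{Outline of the paper}
\begin{itemize}
\item \textbf{Section \ref{sec:prelim}.} Estimates for geodesics and Jacobi fields, and a reduction of the decay estimates.
\item \textbf{Section \ref{sec:nontrap}.} Proof of Theorem \ref{thm:nontrap}.
\item \textbf{Section \ref{sec:trap}.} Proof of Theorem \ref{thm:main}.
\item \textbf{Section \ref{sec:sharp}.} Proofs of Theorems \ref{thm:sharp} and \ref{thm:conj}.
\item \textbf{Appendices \ref{app:class} and \ref{app:escape}.} Comparison with the setting of \cite{VV}, and two-sided bounds for $V$ in negative curvature.
\end{itemize}

\section{Preliminaries: geodesics and Jacobi fields}\label{sec:prelim}

We write the Jacobi equation for normal fields as $J''+\cR J=0$, so that $\cR$ is bounded and $|\cR+1|\lesssim e^{-\beta r}$. In terms of horizontal and vertical lifts, $d\phi_s$ maps $\Hor J(0)+\Ver J'(0)$ to $\Hor J(s)+\Ver J'(s)$; see \cite[Lemma 1.40]{Pa}.

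\subsection{The geometry of the ends}
A normal Jacobi field satisfies $(J'-J)'=-(J'-J)-(\cR+1)J$. Hence, along a segment with $r(\gamma(\tau))\ge\tau$ for $0\le\tau\le s$,
\begin{equation}\label{duhamel}
|J'-J|(s)\le e^{-s}|J'-J|(0)+C\int_0^se^{-(s-\tau)-\beta\tau}|J(\tau)|\,d\tau.
\end{equation}
Apply this to the Jacobi fields of the family of geodesics normal to $\Sigma$. They satisfy $J'=\nabla_J\nabla r$, and $|J|$ is increasing because $\Sigma$ is convex and the curvature is negative. With $b:=\frac12\min\{\beta,1\}$, we obtain
\begin{equation}\label{hess}
\nabla^2r=g-dr^2+O(e^{-br}).
\end{equation}
So \eqref{normalization} holds after replacing $K$ by $\{r\le r_0\}$. Integrating \eqref{hess}, we find that $g=dr^2+g_r$ on $[0,\infty)\times\Sigma$, with $g_r\asymp e^{2r}g|_\Sigma$.

\begin{lemma}\label{lem:ends}
Let $\gamma:[0,\ell]\to M$ be a geodesic segment from $y$ to $x$.
\begin{enumerate}[\upshape(a)]
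\item The function $r\circ\gamma$ is convex. If $y\notin K$ and $\dot r(0)\ge0$, then $r(x)\ge r(y)+\ell-2$.
\item If $r(y)+2\le s\le\ell-r(x)-2$, then $\gamma(s)\in K$.
\item If $r(y)\le R<r(x)$, then $|\dot\gamma(\ell)-\nabla r|\lesssim e^{R-r(x)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Outside $K$ we have $\ddot r\ge\frac12(1-\dot r^2)\ge0$. A continuous non-negative function which is locally convex where it is positive is convex. If $\dot r(0)\ge0$, comparison gives $\dot r(s)\ge\tanh(s/2)$, and (a) follows by integration.

If $\gamma(s)\notin K$, apply (a) from $\gamma(s)$ in a direction in which $r$ does not decrease. We get $r(x)>\ell-s-2$ or $r(y)>s-2$, which proves (b).

For (c), put $p=1-\dot r^2$. By \eqref{hess}, $\dot p=-2(1+O(e^{-br}))\dot rp$. Integrate over the last piece of $\gamma$, where $r$ increases from $R$ to $r(x)$. This gives $p(\ell)\lesssim e^{2(R-r(x))}$, and $|\dot\gamma-\nabla r|^2\le2p$ since $\dot r\ge0$.
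\end{proof}

The size of the velocity support is described by the spherical measure
$$m_R(\ell,x):=\big|\{\omega\in S_xM:\ r(\gamma_\omega(-\ell))\le R\}\big|,\qquad R\ge0.$$
By Lemma \ref{lem:ends}(c) and the triangle inequality,
\begin{equation}\label{visual}
m_R(\ell,x)\lesssim e^{(n-1)(R-r)},\qquad\text{and}\qquad m_R(\ell,x)=0\quad\text{if }\ell<r-R.
\end{equation}

\subsection{Jacobi fields along coercive segments}\label{sub:coercive}
Fix $\lambda_0>0$. We call a geodesic segment \emph{coercive} if
$$\cI(W):=\int\big(|W'|^2-g(\cR W,W)\big)\,ds\ge\lambda_0\int|W|^2\,ds$$
for all Lipschitz normal fields $W$ vanishing at the endpoints. Such a segment has no conjugate points, and its subsegments are coercive. Put $\kappa=\sqrt{\lambda_0/2}$. The constants below depend on $\lambda_0$, but not on the segment. We start with an estimate of Agmon type \cite{Ag}.

\begin{lemma}\label{lem:agmon}
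Let $\delta>0$, and let $\gamma|_{[0,\ell]}$ be coercive with $\ell\ge\delta$. Every normal Jacobi field with $J(0)=0$ satisfies
$$|J(s)|+|J'(s)|\le C_\delta\,e^{-\kappa(\ell-s)}|J(\ell)|,\qquad0\le s\le\ell.$$
\end{lemma}

\begin{proof}
Let $e$ be the parallel field with $e(\ell)=J(\ell)$. Let $\chi$ be a cutoff vanishing on $[0,\ell-\delta]$, with $\chi(\ell)=1$. Then $W=J-\chi e$ vanishes at both ends. The field $F=-W''-\cR W$ is supported in $[\ell-\delta,\ell]$ and is $O(|J(\ell)|)$. For $\varphi=e^{\kappa(\ell-s)}$, integration by parts gives
$$\lambda_0\|\varphi W\|_{L^2}^2\le\cI(\varphi W)=\int\varphi^2g(F,W)\,ds+\kappa^2\|\varphi W\|_{L^2}^2.$$
Hence $\|\varphi J\|_{L^2}\lesssim|J(\ell)|$. Since $\cR$ is bounded, $|J(s)|+|J'(s)|$ is controlled by the $L^2$ norm of $J$ on any interval of length $\delta$ containing $s$.
\end{proof}

Let $w\in T_yM$ have $|w|\ge1$, and suppose that the segment $\exp_y([0,w])$ is coercive. Then $\exp_y$ is a local diffeomorphism near $[0,w]$, and we use the pulled-back metric there. Let $u=|\cdot|$ and $\eta=\cdot/|\cdot|$ be polar coordinates on $T_yM$, where $\eta$ is viewed as a vector-valued function. Define $\cJ$ by $\exp_y^*d\!\vol=\cJ\,du\,d\eta$. The field $Y=\nabla u$ is unit and geodesic, and
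$$Y\eta=0,\qquad Y\log\cJ=\Delta u.$$
By constancy of the Wronskian, $\cJ(w)$ is unchanged when the segment is reversed.

\begin{lemma}\label{lem:distortion}
Assume bounded geometry. For every $j\ge1$ we have, at $w$,
$$|\nabla^ju|+|\nabla^j\log\cJ|\le C_j,\qquad|\nabla^j\eta|\le C_je^{-\kappa u/2}.$$
Moreover, $|\nabla^jr|\le C_j$ on $M\setminus K$.
\end{lemma}

\begin{proof}
There is $\delta\in(0,1)$ such that on $\{u<2\delta\}$ the pulled-back metric is equivalent to the Euclidean one and has bounded derivatives, uniformly in $y$; see \cite{Ei}. So all the tensors to be estimated are bounded at $u=\delta$. We now work on the part $u\ge\delta$ of the segment.

Let $0\le c\le\kappa/2$, and let $\mathsf T$ be a covariant tensor which is bounded at $u=\delta$. We claim that
\begin{equation}\label{transport}
|\cL_Y\mathsf T|+|\mathsf T(Y,\dots,Y)|\lesssim e^{-cu}\qquad\Longrightarrow\qquad|\mathsf T|\lesssim e^{-cu}.
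\end{equation}
Indeed, fix $\ell$. Evaluate $\mathsf T$ on fields each of which is either $Y$, or a normal Jacobi field vanishing at $y$ and of unit length at $u=\ell$. These fields are invariant under the flow of $Y$. If at least one is normal, integration along the segment and Lemma \ref{lem:agmon} bound the value at $u=\ell$ by a multiple of
$$e^{-\kappa\ell}+\int_\delta^\ell e^{-\kappa(\ell-s)-cs}\,ds\lesssim e^{-c\ell}.$$

The Hessian $\nabla^2u$ maps such a Jacobi field $J$ to $J'$, so it is bounded by Lemma \ref{lem:agmon}. For $j\ge3$, differentiate $\frac12|\nabla u|^2=\frac12$ a total of $j$ times and commute derivatives. The terms containing $j$ or $j+1$ derivatives of $u$ are
$$\nabla_Y\nabla^ju+\sum_{\text{slots}}\nabla^ju(\dots,\nabla_{\cdot}Y,\dots)=\cL_Y\nabla^ju.$$
The other terms are contractions of $\nabla^iu$, $1\le i<j$, and of derivatives of the curvature. Also $\nabla^ju(Y,\dots,Y)=Y^ju=0$. Induction and \eqref{transport} with $c=0$ show that $\nabla^ju$ is bounded.

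The commutator $[\cL_Y,\nabla]$ acts by contraction with the tensor $\cL_Y\nabla$, which is the sum of $\nabla^2Y$ and a contraction of the curvature with $Y$. All its derivatives are now known to be bounded. Thus, for any function $h$,
$$\cL_Y\nabla^jh=\nabla^j(Yh)+O\Big(\sum_{1\le i<j}|\nabla^ih|\Big),\qquad\nabla^jh(Y,\dots,Y)=Y^{j-1}(Yh).$$
We apply \eqref{transport} inductively, with $c=0$ for $h=\log\cJ$, and with $c=\kappa/2$ for the components of $\eta$.

The argument for $u$ also applies to $r$, starting from the compact hypersurface $\Sigma$. In that case \eqref{normalization} and \eqref{hess} replace Lemma \ref{lem:agmon}.
\end{proof}

The next lemma improves these bounds when the endpoint $x=\exp_yw$ is far away.

\begin{lemma}\label{lem:far}
Assume bounded geometry, and put $L=\min\{r(x),|w|-1\}$. At $w$ we have
$$|\Delta u-(n-1)|\lesssim e^{-bL}.$$
If $\beta>1$, then also $|\nabla_e\eta|+|\nabla_e\log\cJ|\lesssim e^{-L}$ for every unit vector $e\perp Y$.
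\end{lemma}

\begin{proof}
Parametrize the segment so that it ends at $s=L$. It then starts at some $s\le-1$, and $r(\gamma(s))\ge s$ on $[0,L]$. Let $J$ be a normal Jacobi field vanishing at $y$, with $|J(0)|=1$. By \eqref{duhamel} and Lemma \ref{lem:agmon}, $|J'-J|\lesssim e^{-bs}|J|$ on $[0,L]$. This gives the first claim, and also $|J(s)|\asymp e^s$ on $[0,L]$.

Now let $\beta>1$ and fix $1<a<\min\{\beta,2\}$. Inserting $|J|\asymp e^s$ in \eqref{duhamel}, we see that $D:=\nabla^2u-(g-du^2)$ is $O(e^{-as})$ on $[0,L]$. The tensor $\mathsf E:=\mathrm{Ric}+(n-1)g$ is $O(e^{-\beta r})$ and has bounded derivatives of all orders. By interpolation along geodesics, $\nabla\mathsf E=O(e^{-ar})$. For $h=\Delta u-(n-1)$, the traced Riccati equation reads
$$Yh=-2h-|D|^2-\mathsf E(Y,Y).$$
Differentiate it along $J$. Since $\nabla D$ is bounded, $p:=dh(J)$ satisfies $p'=-2p+O(e^{(1-a)s})$ on $[0,L]$. For $s\le0$ and $u\ge\delta$ we have $|p|\lesssim|J|\lesssim e^{\kappa s}$. Hence $\int_{u\ge\delta}|p|\,ds\lesssim1$.

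As $(d\log\cJ(J))'=p$, we get $|d\log\cJ(J(L))|\lesssim1$. The vector $d\eta(J)$ is constant and equal to $J'$ at $y$, which is bounded by Lemma \ref{lem:agmon}. It remains to divide by $|J(L)|\asymp e^L$.
\end{proof}

\subsection{A reduction of the decay estimates}
For $R\ge2$, call $f_0$ \emph{$R$-localized} if it is supported in $\{r\le R,\ |v|\le e^R\}$. We write $A\lesssim_RB$ if $A\lesssim e^{CR}B$, with $C$ depending only on $(M,g)$ and $k$.

Substituting $v=\ell\omega/t$ with $\omega\in S_xM$ gives
\begin{equation}\label{rep}
t^n\rho(f)(t,x)=\int_0^\infty\!\!\int_{S_xM}G(\ell,\phi_{-\ell}\omega)\,d\omega\,d\ell,\qquad G(\ell,\xi):=\ell^{n-1}f_0(\ell\xi/t).
\end{equation}
Let $A_k(\ell)=\sum_{j\le k}\sup_\xi|\partial_\ell^jG(\ell,\xi)|$. Let $B_k(\ell)\ge A_k(\ell)$ be the same sum over all derivatives in $(\ell,\xi)\in[0,\infty)\times SM$ of order at most $k$. We may assume $q\le n$ in Theorem \ref{thm:main}. For $0<q\le n$ we put
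$$P(\ell,x):=e^{-(n-1)r-q|\ell-r|}.$$

\begin{lemma}\label{lem:reduction}
Let $k\ge0$ and $c>0$. If $k\ge2$, assume bounded geometry. Suppose that all $R$-localized data satisfy
\begin{equation}\label{master}
t^n|\nabla^k\rho(f)(t,x)|\lesssim_R\int_0^\infty P(\ell,x)\big(A_k(\ell)+e^{-c\ell}B_k(\ell)\big)\,d\ell.
\end{equation}
Then \eqref{poly} and \eqref{expo} hold. Likewise, \eqref{polyT} and \eqref{expoT} follow from
\begin{equation}\label{masterT}
t^n|\nabla^\top\rho(f)(t,x)|\lesssim_Re^{-r}\int_0^\infty P(\ell,x)B_1(\ell)\,d\ell.
\end{equation}
\end{lemma}

\begin{proof}
First let $f_0$ be $R$-localized, with $\|f_0\|_{C^k}\le1$. The covariant derivatives of the map $(E,\xi)\mapsto E\xi$ grow at most polynomially in $E$, so $B_k(\ell)\lesssim_R\jap\ell^{n-1}$. Since
$$\int_0^\infty P(\ell,x)\jap\ell^{n-1}d\ell\lesssim\jap r^{n-1}e^{-(n-1)r},$$
we obtain \eqref{poly} and \eqref{polyT} with $\lesssim_R$.

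Suppose that $f_0$ is supported in $\D_\alpha$. Then $G=0$ for $\ell\le\alpha t$. Taylor's formula gives $|\partial_E^jf_0(E\xi)|\le(E-\alpha)^{k-j}$ for $E\ge\alpha$ and $j\le k$. Also $e^{-c\ell}\lesssim t^{-k}$ for $\ell\ge\alpha t$. Therefore
$$A_k(\ell)+e^{-c\ell}B_k(\ell)\lesssim_Rt^{-k}\jap\ell^{n-1}\jap{\ell-\alpha t}^k.$$
We have $P\le e^{-\mu\ell-(n-1-\mu)r}$ and $e^{-r}P\le e^{-q\ell}$. Integration over $\ell\ge\alpha t$ gives \eqref{expo} and \eqref{expoT} with $\lesssim_R$.

For general $f_0$, take a smooth $\chi$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Put $\chi_1=0$, and $\chi_R=\chi(r-R)\chi(\log\jap{|v|}-R)$ for integers $R\ge2$. The datum $(\chi_R-\chi_{R-1})f_0$ is $R$-localized. By the bounds on $\nabla^jr$, its $C^k$ norm is $\lesssim_Re^{-NR}\|f_0\|_k$. For large $N$ we can sum over $R$.
\end{proof}

\section{Decay for Vlasov fields on non-trapping manifolds}\label{sec:nontrap}

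In this section $M$ is non-trapping, and we take $q=n$.

\subsection{Estimates for the geodesic flow}
By compactness, there is $T$ such that $K$ contains no geodesic segment of length $T$. By Lemma \ref{lem:ends}(b) and \eqref{visual}, $m_R(\ell,x)$ vanishes unless
\begin{equation}\label{window}
|\ell-r|\le R+T+4.
\end{equation}
Using \eqref{visual} again, we conclude that
\begin{equation}\label{volume}
m_R(\ell,x)\lesssim_RP(\ell,x).
\end{equation}

For unit vectors $e,\omega\in S_xM$, define
$$e^\perp:=e-g(e,\omega)\omega,\qquad U:=\Hor e^\perp+\Ver e^\perp\in T_\omega SM.$$
On hyperbolic space, $U$ lies in the unstable direction used in \cite{VV}. On $M$ it is still contracted by the backward flow, for as long as we need.

\begin{lemma}\label{lem:U}
If $\beta>2$, $\ell\ge0$, and \eqref{window} holds, then $|d\phi_{-\ell}U|\lesssim_R\min\{e^{-\ell},e^{-r}\}$.
\end{lemma}

\begin{proof}
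We must estimate the Jacobi field $W$ along $s\mapsto\gamma_\omega(-s)$ with $W(0)=-W'(0)=e^\perp$. In a parallel frame,
$$W(s)=e^{-s}e^\perp-\int_0^s\sinh(s-\tau)(\cR+1)W(\tau)\,d\tau,$$
and $|\cR+1|\lesssim e^{-\beta(r-\tau)}$ at time $\tau$. For $0\le s\le r$, the function $p(s)=e^s(|W|+|W'|)$ therefore satisfies
$$p(s)\le2+C\int_0^se^{2(s-\tau)-\beta(r-\tau)}p(\tau)\,d\tau\le2+C\int_0^se^{-(\beta-2)(r-\tau)}p(\tau)\,d\tau.$$
By Gr\"onwall's inequality, $p\lesssim1$ on $[0,r]$. If $\ell>r$, the remaining interval costs a factor $e^{C(\ell-r)}$. The claim follows from \eqref{window}.
\end{proof}

\subsection{Decay of the density and of its gradient}

\begin{proof}[Proof of Theorem \ref{thm:nontrap}]
We verify the hypotheses of Lemma \ref{lem:reduction}. For $k=0$, \eqref{master} follows from \eqref{rep} and \eqref{volume}.

Let $k=1$ and $\beta>2$, and put $F(\ell,\omega)=G(\ell,\phi_{-\ell}\omega)$. Parallel transport preserves $d\omega$, so $t^n\nabla_e\rho(f)=\iint(\Hor e)F\,d\omega\,d\ell$. We decompose
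$$\Hor e=g(e,\omega)X+U-\Ver e^\perp.$$
We have $XF=(\partial_\ell G)(\ell,\phi_{-\ell}\omega)-\partial_\ell F$. The last term integrates to zero in $\ell$, since $G$ has compact support and $G(0,\cdot)=0$. The field $\Ver e^\perp$ is tangent to the sphere $S_xM$, with divergence $-(n-1)g(e,\omega)$. Integrating by parts, we find
$$t^n\nabla_e\rho(f)=\iint\Big[g(e,\omega)\big(\partial_\ell G-(n-1)G\big)+d_\xi G(d\phi_{-\ell}U)\Big]\,d\omega\,d\ell,$$
where $G$ and its derivatives are evaluated at $(\ell,\phi_{-\ell}\omega)$. Now \eqref{volume} and Lemma \ref{lem:U} give \eqref{master} with $c=1$.

If $r>R$ and $e\perp\nabla r$, then $|g(e,\omega)|\lesssim e^{R-r}$ on the support of the integrand, by Lemma \ref{lem:ends}(c). For $r\le R$ this bound holds for every $e$. Together with Lemma \ref{lem:U}, it gives \eqref{masterT}.
\end{proof}

\section{Decay for Vlasov fields in the presence of trapping}\label{sec:trap}

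In this section we assume (H) and bounded geometry.

\subsection{Estimates for the geodesic flow}

\begin{lemma}\label{lem:gap}
There are $T>0$ and $\lambda_0\in(0,\frac14]$ with the following property. If a geodesic spends time at least $T$ in $K$, then all its segments are coercive.
\end{lemma}

\begin{proof}
Suppose not. Then there are geodesics $\gamma_j$ spending time at least $j$ in $K$, and compact intervals $I_j$ on which the lowest Dirichlet eigenvalue of $-\partial_s^2-\cR$ is less than $1/j$. This eigenvalue depends continuously on the interval, and tends to $+\infty$ as the interval shrinks. So we may assume that it equals $1/j$.

Let $W_j$ be an eigenfield, normalized and translated so that $\max_{I_j}|W_j|=|W_j(0)|=1$. The lengths of the $I_j$ are bounded below and $W_j''$ is bounded, so $W_j'$ is bounded. At $s=0$,
$$0\ge\tfrac12(|W_j|^2)''\ge-g(\cR W_j,W_j)-1/j.$$
By \eqref{normalization}, $\gamma_j(0)\in K$ for $j>4$. The times at which $\gamma_j$ lies in $K$ form an interval, which contains $0$ and has length at least $j$. A subsequence of $\gamma_j$ therefore converges to a trapped geodesic $\gamma$. Along a further subsequence, $W_j$ converges to a normal Jacobi field $W$ with $|W(0)|=1$. This field is bounded on an interval $(s_-,s_+)\ni0$, and vanishes at each finite endpoint.

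If both endpoints are finite, or both are infinite, this contradicts (H). Otherwise we may suppose that $s_-$ is finite and $s_+=\infty$. Extend $W$ by zero to the left of $s_-$, and let $W_L(s)=\chi((s-s_-)/L)W(s)$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. Integration by parts gives $\cI(W_L)=O(1/L)$. Since $\gamma$ has no conjugate points, $\cI\ge0$ on compactly supported normal fields. For any such field $Z$ and large $L$, the Cauchy--Schwarz inequality gives
$$g(W'(s_-),Z(s_-))^2=\cI(W_L,Z)^2\le\cI(W_L)\,\cI(Z)\longrightarrow0.$$
Hence the Jacobi field $W$ has $W(s_-)=W'(s_-)=0$, a contradiction.
\end{proof}

We fix these values of $T$ and $\lambda_0$. By \eqref{normalization}, segments outside $K$ are coercive as well.

\begin{lemma}\label{lem:escape}
The set $\Lambda$ is hyperbolic, and $Q>0$.
\end{lemma}

\begin{proof}
If $\Lambda$ is empty, then $Q=\infty$. Otherwise let $\xi\in\Lambda$ and $e\perp\xi$. The geodesic $\gamma_\xi$ lies in $K$ by Lemma \ref{lem:ends}(b). Apply Lemma \ref{lem:agmon} to the Jacobi fields with $J(-L)=0$ and $J(0)=e$, and let $L\to\infty$ along a subsequence. We obtain a Jacobi field with $J(0)=e$ and $|J(s)|+|J'(s)|\lesssim e^{\kappa s}|e|$ for $s\le0$.

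So the normal Jacobi fields bounded for $s\le0$ form a space of dimension at least $n-1$, and the same is true for $s\ge0$. By (H), these two spaces intersect trivially. They are therefore complementary, and consist of the exponentially decaying fields just constructed. This proves hyperbolicity.

We now use the theorem of Bowen--Ruelle and Young, in the form given in \cite[Proposition 2.4]{Gu}: \emph{if the trapped set of a compact manifold with strictly convex boundary is hyperbolic, then $\limsup s^{-1}\log V(s)$ is negative, and equals the pressure of minus the logarithmic unstable Jacobian.} We apply it to $K$, or to its orientation cover.
\end{proof}

By convexity of $r$, we have $V(s)=\int_Km_0(s,x)\,dx$. The key step is to pass from this average to a single fibre.

\begin{proposition}\label{prop:volume}
If $V(s)=O(e^{-qs})$ with $0<q\le n$, then $m_R(\ell,x)\lesssim_RP(\ell,x)$.
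\end{proposition}

\begin{proof}
Let $y\in K$ and $L\ge r(x)+T+4$. By Lemmas \ref{lem:ends}(b) and \ref{lem:gap}, every segment from $y$ to $x$ of length at least $L$ is coercive. The area formula for $(\ell,\omega)\mapsto\gamma_\omega(-\ell)$, together with the symmetry of $\cJ$, gives
\begin{equation}\label{area}
\int_L^\infty m_0(\ell,x)\,d\ell=\int_K\cS(L,x,y)\,dy,\qquad\cS(L,x,y):=\sum_{\exp_yw=x,\ |w|\ge L}\frac1{\cJ(w)}.
\end{equation}
We claim that there is $C_1$ such that, for $x\in M$, $x',y\in K$ and $s\ge T+C_1+5$,
\begin{equation}\label{harnack}
\cS(r(x)+s,x,y)\le e^{C_1}e^{-(n-1)r(x)}\cS(s-C_1,x',y).
\end{equation}

Join $x$ to $x'$ by following $-\nabla r$ until $K$ is reached, and then a minimizing geodesic, which stays in $K$. Take a vector $w$ in the sum on the left, and lift this path through $\exp_y$, starting at $w$. As long as $u-r\ge T+4$ along the lift, the corresponding segments are coercive and Lemmas \ref{lem:distortion} and \ref{lem:far} apply.

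On the radial part of the path, the velocity is $-Y+O(e^{-r})$ by Lemma \ref{lem:ends}(c). Since $Yu=1$, $Y\log\cJ=n-1+O(e^{-br})$, and $\nabla\log\cJ$ is bounded, the two functions
$$u-r\qquad\text{and}\qquad\log\cJ-(n-1)r$$
have derivative $O(e^{-br})$ there. On the remaining part, which has bounded length, their derivatives are bounded. Their total variations are thus at most a constant $C_1$, which depends only on $(M,g)$.

Consequently $u-r\ge T+5$ along the lift. The lift stays in a compact set of regular points of $\exp_y$, so it extends over the whole path. It ends at a vector $w'$ with
$$\exp_yw'=x',\qquad|w'|\ge s-C_1,\qquad\cJ(w)\ge e^{-C_1}e^{(n-1)r(x)}\cJ(w').$$
By uniqueness of lifts, $w\mapsto w'$ is injective. This proves \eqref{harnack}.

By Lemma \ref{lem:ends}(a),(b), the function $m_0(\cdot,x)$ is non-increasing on $[r+4,\infty)$. We integrate \eqref{harnack} over $y\in K$ and $x'\in K$, and use \eqref{area}. For $s\ge T+C_1+5$ this gives
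$$m_0(r+s+1,x)\le\int_{r+s}^\infty m_0(\ell,x)\,d\ell\lesssim e^{-(n-1)r}\int_{s-C_1}^\infty V(\ell)\,d\ell\lesssim e^{-(n-1)r-qs}.$$
If $\ell\ge r+R+T+C_1+8$, then $m_R(\ell,x)\le m_0(\ell-R-2,x)$ by Lemma \ref{lem:ends}(b), and the proposition follows. For smaller $\ell$ it follows from \eqref{visual}.
\end{proof}

\subsection{Decay of all derivatives}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:escape} and \ref{lem:reduction}, it suffices to prove \eqref{master}, and \eqref{masterT} when $\beta>1$, for $R$-localized data.

\textbf{Discarding an initial piece.} Put $T_R=R+T+4$. If $r(\gamma(0))\le R$, then all segments of $\gamma|_{[T_R,\infty)}$ are coercive. Indeed, either this ray avoids $K$, or $\gamma$ spends time at least $T$ in $K$ by Lemma \ref{lem:ends}(b).

Let $\chi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Split \eqref{rep} as $I_0+I_1$ by inserting $1-\chi(\ell-T_R)$ and $\chi(\ell-T_R)$. By bounded geometry and Gr\"onwall's inequality, composition with $\phi_s$ has norm $O(e^{C|s|})$ on $C^k(SM)$. Differentiating with horizontal lifts, we get
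$$|\nabla^kI_0|\lesssim_R\int_0^{T_R+2}B_k(\ell)\,d\ell.$$
Moreover, $I_0$ vanishes for $r>R+T_R+2$. In the remaining range of $(\ell,r)$ we have $1\lesssim_Re^{-r-\ell}P$. So $I_0$ satisfies both required bounds.

\textbf{Changing variables.} Put $\widetilde G(\ell,\xi)=\chi(\ell)G(\ell+T_R,\phi_{-T_R}\xi)$. This function has compact support. For $(\ell,\xi)$ in that support, $\ell\ge1$ and $\gamma_\xi|_{[0,\ell]}$ is coercive. As in \eqref{area},
$$I_1(x)=\iint\widetilde G(\ell,\phi_{-\ell}\omega)\,d\omega\,d\ell=\int_M\sum_{\exp_yw=x}\frac{\widetilde G(u,\eta)}{\cJ}(w)\,dy.$$
The map $(y,w)\mapsto(y,\exp_yw)$ is a local diffeomorphism near the support of the summand. Take a finite partition of unity subordinate to open sets on which it is a diffeomorphism. We can differentiate each piece under the integral, and the derivatives of the partition cancel in the sum. Thus
\begin{equation}\label{diff}
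\nabla^kI_1(x)=\int_M\sum_{\exp_yw=x}\nabla^k\Big(\frac{\widetilde G(u,\eta)}{\cJ}\Big)(w)\,dy,
\end{equation}
where tensors at $w$ and at $x$ are identified by the local isometry $\exp_y$.

\textbf{Estimate for $\nabla^k\rho(f)$.} Expand the summand by the chain rule and apply Lemma \ref{lem:distortion}. Every term in which $\widetilde G$ is differentiated in $\xi$ contains a derivative of $\eta$. With $\ell=u+T_R$, we obtain
$$\Big|\nabla^k\Big(\frac{\widetilde G(u,\eta)}{\cJ}\Big)\Big|\lesssim_R\frac{A_k(\ell)+e^{-\kappa\ell/2}B_k(\ell)}{\cJ}.$$
The left side vanishes unless $r(\gamma_\eta(-T_R))\le R$. Undoing the change of variables gives
$$|\nabla^kI_1(x)|\lesssim_R\int_0^\infty m_R(\ell,x)\big(A_k(\ell)+e^{-\kappa\ell/2}B_k(\ell)\big)\,d\ell.$$
Proposition \ref{prop:volume} now yields \eqref{master} with $c=\kappa/2$.

\textbf{Estimate for $\nabla^\top\rho(f)$.} Let $\beta>1$. For $r\le R$, \eqref{masterT} follows from \eqref{master}. Let $r>R$, and let $e\perp\nabla r$ be a unit vector. On the support of the summand in \eqref{diff}, we have $u\ge r-R-T_R$, and $|g(e,Y)|\lesssim e^{R-r}$ by Lemma \ref{lem:ends}(c). Split $e$ into its parts parallel and orthogonal to $Y$. Lemmas \ref{lem:distortion} and \ref{lem:far} give
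$$|\nabla_eu|+|\nabla_e\eta|+|\nabla_e\log\cJ|\lesssim_Re^{-r}.$$
So the summand for $\nabla_eI_1$ is $\lesssim_Re^{-r}B_1(\ell)/\cJ$, and \eqref{masterT} follows as before.
\end{proof}

\section{Optimality and the role of conjugate points}\label{sec:sharp}

\subsection{Lower bounds}
We repeatedly use the invariance of the Liouville measure. Fix smooth functions $\psi,\zeta:\R\to[0,1]$. We take $\psi$ supported in $(0,3)$ and equal to $1$ on $[1,2]$, and $\zeta$ supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}\textup{(a)}]
Let $\chi\ge0$ be a smooth function on $M$, equal to $1$ on $\{r\le1\}$ and supported in $\{r\le2\}$. For a given large $t$, consider
\begin{equation}\label{test}
f_0(y,v)=t^{-k}\psi\big(t(|v|-\alpha)\big)\chi(y),\qquad\text{so that }\|f_0\|_k\lesssim1.
\end{equation}
At time $t$, every particle has travelled a length between $\alpha t$ and $\alpha t+3$. Those with $1\le t(|v|-\alpha)\le2$ contribute a mass $\gtrsim t^{-1-k}V(\alpha t+2)$ to $K$. Hence
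\begin{equation}\label{core}
\max_K\rho(f)(t)\gtrsim t^{-1-k}V(\alpha t+2),
\end{equation}
which gives the third bound.

The particles which start outside $K$ with $\dot r\ge0$ have mass $\gtrsim t^{-1-k}$. By Lemma \ref{lem:ends}(a), they end in the shell $\{\alpha t-2\le r\le\alpha t+5\}$, of volume $O(e^{(n-1)\alpha t})$. So $\rho(f)(t)\gtrsim t^{-1-k}e^{-(n-1)\alpha t}$ somewhere in the shell. Since $\rho(f)(t)$ vanishes beyond the shell, Taylor's formula on a radial geodesic gives the first bound.

For the second bound, let $\theta:M\setminus K\to\Sigma$ be the radial projection, so that $|d\theta|\lesssim e^{-r}$. Fix a non-zero $F\ge0$ in $C_c^\infty(SM)$, supported in $\{r>0,\ \dot r>0\}$. Put $\Theta(\xi)=\theta(\gamma_\xi(\alpha t))$. Along geodesics starting in this set, $\int_0^\infty|\cR+1|\,ds\lesssim1$, so Jacobi fields grow at most like $Ce^s$. Hence $|d\Theta|\lesssim1$. For $\theta_0\in\Sigma$, the datum
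$$f_0(E\xi)=t^{-1}\psi\big(t(E-\alpha)\big)F(\xi)\,\zeta\big(t\,d_\Sigma(\Theta(\xi),\theta_0)\big)$$
therefore has $\|f_0\|_1\lesssim1$. By averaging over $\theta_0$, we can choose $\theta_0$ so that its mass is $\gtrsim t^{-2}t^{-(n-1)}$.

At time $t$ the density is supported in $\{|r-\alpha t|\le C,\ d_\Sigma(\theta,\theta_0)\le2/t\}$, of volume $O(t^{-(n-1)}e^{(n-1)\alpha t})$. So it is $\gtrsim t^{-2}e^{-(n-1)\alpha t}$ at some point. This point is joined to a zero of the density by a curve of length $O(e^{\alpha t}/t)$ in a level set of $r$. Hence $\|\nabla^\top\rho(f)(t)\|_{L^\infty}\gtrsim t^{-1}e^{-n\alpha t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}\textup{(b)} and \textup{(c)}]
Suppose that $h\in C^k(M)$ satisfies $h(x_0)\ge c>0$, and $|h|\le2^{-k-1}c$ at distance at least $d$ from $x_0$. The $k$-th difference of $h$ with step $d$, along a minimizing ray from $x_0$, has modulus at least $c/2$. Therefore
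\begin{equation}\label{difference}
\|\nabla^kh\|_{L^\infty}\ge c/(2d^k).
\end{equation}

In (b), the bounds $V(s)\asymp e^{-Qs}$ are proved in Appendix \ref{app:escape}. The upper bound for $\cC_k$ is then \eqref{expo} with $q=Q$. If $Q\ge n-1$, the lower bound is given by (a). If $Q<n-1$, take the datum \eqref{test} and put $h=t^{1+k}e^{Q\alpha t}\rho(f)(t)$. Then $\max_Kh\gtrsim1$ by \eqref{core}. Since $\|f_0\|_0\lesssim t^{-k}$, the estimate \eqref{expo} for the density gives $|h|\lesssim e^{-(n-1-Q)r}$. So \eqref{difference} applies with $c$ and $d$ independent of $t$.

For (c), rewrite \eqref{rep} as
$$t^n\rho(f)(t,x)=\int_{T_xM}f_0\big(t^{-1}\phi_{-1}w\big)\,dw.$$
The integrand converges to $f_0(\exp_x(-w),0)$, and is dominated by a multiple of $e^{-Nr(\exp_x(-w))}$. This function is integrable for large $N$, by \eqref{volume} or Proposition \ref{prop:volume}. This proves the formula for the limit. Under the last hypothesis the limit is positive, because $\exp_x$ is surjective. We conclude by applying \eqref{difference} to $h=t^n\rho(f)(t)$, which tends to zero as $r\to\infty$ uniformly in $t$.
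\end{proof}

\subsection{Conjugate points on trapped geodesics}

\begin{proof}[Proof of Theorem \ref{thm:conj}\textup{(a)}]
We have $Q>0$ by the theorem quoted in the proof of Lemma \ref{lem:escape}. When $x$ and the support of $f_0$ lie in fixed compact sets, all segments used in Proposition \ref{prop:volume} and in the proof of \eqref{master} have their endpoints in a fixed set $\{r\le R_0\}$. By convexity they lie entirely in this set, near which all derivatives of the curvature are bounded. It therefore suffices to prove Lemma \ref{lem:gap} for segments contained in $\{r\le R_0\}$.

In that proof, the assumption on bounded Jacobi fields was used only when $(s_-,s_+)=\R$. For the present segments, this case forces the limit geodesic to be bounded. It then belongs to $\Lambda$, and hyperbolicity excludes a non-zero bounded normal Jacobi field.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}\textup{(b)}]
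Orient the geodesic $\gamma$ so that it is bounded for $s\le0$. Every backward trapped orbit lies on the strong unstable manifold of a point of $\Lambda$; see \cite[Lemma 2.2]{Gu}. The tangent space of this manifold gives an $(n-1)$-dimensional space of Jacobi fields which decay exponentially, with their derivatives, as $s\to-\infty$. The decay forces them to be normal and to have vanishing Wronskians.

Let $B$ be the matrix of a basis of this space. If $B$ is invertible on a compact interval, then $\cI(Z)=\int|Z'-B'B^{-1}Z|^2\,ds>0$ for all non-zero normal $Z$ vanishing at the endpoints, so the endpoints are not conjugate. Hence some non-zero field $W$ in this space has a zero. We may assume that $W(0)=0$.

Choose $h\in C_c^\infty(M)$ with $\nabla h=W'(0)\ne0$ at $x_0=\gamma(0)$. Let $\pi:TM\to M$ be the projection, and put
$$E=\alpha+1,\qquad v_t=E\dot\gamma(-Et),\qquad\Phi_t=h\circ\pi\circ\phi_t.$$
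The vectors $v_t$ stay in a compact subset of the interior of $\D_\alpha$. If $J$ is the Jacobi field along $\gamma$ generated by $Z\in T_{v_t}TM$, then
$$d\Phi_t(Z)=g(W',J)(0)=\big(g(W',J)-g(W,J')\big)(-Et).$$
So $|d\Phi_t(v_t)|\lesssim e^{-ct}$ for some $c>0$. By Gr\"onwall's inequality, the first two derivatives of $\phi_t$ are $O(e^{Ct})$ on a ball of radius $e^{-Ct}$ about $v_t$. Thus there is $C_2$ with the following property for large $t$. On the ball of radius $e^{-C_2t}$ about $v_t$, we have $|d\Phi_t|\lesssim e^{-ct}$, and $\pi\circ\phi_t$ takes values in a fixed ball $B_0\ni x_0$ on which $|\nabla h|\gtrsim1$.

Let $0\le a\le1$ be a smooth function supported in this small ball, and equal to $1$ on the ball of half the radius. Its density $\rho_a$ at time $t$ has mass $\gtrsim e^{-2nC_2t}$ and is supported in $B_0$. The datum $f_0=ae^{i\lambda\Phi_t}$ has density $e^{i\lambda h}\rho_a$ at time $t$. Therefore
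$$\liminf_{\lambda\to\infty}\frac{\|\nabla^k\rho(f)(t)\|_{L^\infty(B_0)}}{\|f_0\|_{C^k}}\gtrsim\frac{\sup|\nabla h|^k\rho_a}{\sup a|d\Phi_t|^k}\gtrsim e^{(ck-2nC_2)t}.$$
The constants $c$ and $C_2$ do not depend on $k$. When $ck>2nC_2+1$, we apply the uniform boundedness principle on the space of $C^k$ functions supported in a fixed compact subset of $\D_\alpha$. The real or the imaginary part of the resulting datum has the required property.
\end{proof}

\begin{proof}[Construction of the example in Theorem \ref{thm:conj}]
We insert a thin lens in the hyperbolic cylinder $g_0=d\varrho^2+\cosh^2\!\varrho\,d\vartheta^2$. The function $\sinh^2\!\varrho$ is convex, and its Hessian is positive definite off the closed geodesic $\{\varrho=0\}$.

Let $\gamma$ be a geodesic along which $\varrho$ decreases strictly to $0$ as $s\to\infty$, and let $x_0=\gamma(0)$. In the universal cover, take horocyclic coordinates with $g_0=ds^2+e^{-2s}dz^2$ and $\gamma=\{z=0\}$. A thin strip about $\gamma([-1,4])$ embeds in the cylinder. All the lines $z=\mathrm{const}$ are geodesics asymptotic to $\gamma$.

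Let $d$ be the distance to $x_0$ in the cover. Let $\chi$ be smooth, equal to $0$ for $s\le1$ and to $1$ for $s\ge2$. On $\{s>0\}$ put
$$u=(1-\chi(s))\,d+\chi(s)\,s,\qquad p=|du|_{g_0}^2-1.$$
Then $p=0$ for $s\notin[1,2]$. For $s\in[1,2]$, the smooth function $u-s$ is even in $z$ and vanishes at $z=0$. Hence $p=O(z^2)$ and $dp=O(z)$. Define
$$g=\big(1+\zeta(z/\epsilon)\,p\big)\,g_0$$
on $\{1\le s\le2,\ |z|\le\epsilon\}$, and $g=g_0$ on the rest of the cylinder.

We have $\|g-g_0\|_{C^1}=O(\epsilon)$. For small $\epsilon$, the $g$-Hessian of $\sinh^2\!\varrho$ is thus still positive definite off $\{\varrho=0\}$. So this closed geodesic is the only bounded geodesic of $g$. It is hyperbolic, since $g=g_0$ near it.

For $|z|<\epsilon/2$ we have $|du|_g=1$, so the gradient lines of $u$ are $g$-geodesics there. One of them is $\gamma$. By continuity, the geodesics leaving $x_0$ in an open set of directions remain in this region until $s=3$. At that point they are lines $z=\mathrm{const}$. Along these lines $|\varrho|$ decreases to $0$, so for small $\epsilon$ they never return to the lens.

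Hence an open set of directions at $x_0$ gives forward geodesics contained in a fixed compact set $K'$. Let $f_0\ge0$ be smooth, compactly supported in $\D_\alpha$, and equal to $1$ on the vectors over $K'$ with $\alpha+1\le|v|\le\alpha+2$. The opposite directions contribute a fixed positive amount to $\rho(f)(t,x_0)$ for every $t\ge0$.
\end{proof}

\appendix

\section{Metrics asymptotic to hyperbolic space}\label{app:class}

In \cite{VV}, the end of $M$ is identified with the exterior of a ball in $\mathbb H^n$, with radial coordinate $\hat r$. The tensor $g-g_{\mathbb H^n}$ and its first two derivatives are $O(e^{-\beta\hat r})$, with $\beta>2$. Then
$$\sec=-1+O(e^{-\beta\hat r}),\qquad\nabla^2\cosh\hat r=\cosh\hat r\,\big(g+O(e^{-\beta\hat r})\big).$$
For large $R_1$, the domain $K=M\setminus\{\hat r>R_1\}$ has strictly convex boundary. Along the outward normal geodesics, $\cosh\hat r$ is convex and tends to infinity uniformly. These geodesics have no focal points, since the curvature along them is negative. So the normal exponential map is a proper local diffeomorphism to $\{\hat r\ge R_1\}$. It is one-to-one over the boundary, and hence a diffeomorphism. Both $|d\hat r|$ and $|\partial_{\hat r}|$ equal $1+O(e^{-\beta\hat r})$, so $r=\hat r+O(1)$. Thus Definition \ref{def:ah} holds with the same $\beta$.

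The angular derivatives in \cite{VV} are $\Omega/\sinh\hat r$, where $\Omega$ is a rotation field of $\mathbb H^n$. Along a normal geodesic, the derivative of $g(\Omega,\nabla r)$ is
$$\tfrac12(\cL_\Omega g)(\nabla r,\nabla r)=O(e^{(1-\beta)r}).$$
So $g(\Omega,\nabla r)$ is bounded, and
$$|\Omega\rho(f)|/\sinh\hat r\lesssim|\nabla^\top\rho(f)|+e^{-r}|\nabla\rho(f)|.$$
By \eqref{master}, the last term also satisfies \eqref{masterT}. Hence the angular estimates of Theorem \ref{thm:nontrap} hold for $\Omega\rho(f)/\sinh\hat r$.

\section{The volume of trapping in negative curvature}\label{app:escape}

We prove that $V(s)\asymp e^{-Qs}$ under the hypotheses of Theorem \ref{thm:sharp}(b). Arguments by sub- and supermultiplicativity of this type are classical for hyperbolic groups; compare \cite{Go}.

Write $M=\widetilde M/\Gamma$, where the universal cover $\widetilde M$ has pinched negative curvature. The group $\Gamma$ is torsion-free, and it is non-trivial because $M$ has a trapped geodesic. It acts cocompactly on the preimage $\widetilde K$ of $K$, which is convex. By Lemma \ref{lem:escape} and the formula for $Q$ as a pressure, $0<Q<\infty$.

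For $x,y\in\widetilde M$, let $\cJ(x,y)$ be the Jacobian of the segment $[x,y]$, and put $a(x,y)=1/\max\{1,\cJ(x,y)\}$. All segments are coercive for a suitable $\lambda_0$. By Lemma \ref{lem:distortion} and symmetry, $a$ changes by a bounded factor when $x$ or $y$ moves a bounded distance. For $y$ in the interior of $[x,z]$, constancy of the Wronskian gives
$$\cJ(x,z)=\cJ(x,y)\,\cJ(y,z)\det(U_x+U_z),$$
where $U_x$ and $U_z$ are the shape operators at $y$ of the spheres centred at $x$ and $z$. For radii at least $1$, these are bounded above and below by positive constants. Hence
\begin{equation}\label{mult}
a(x,z)\asymp a(x,y)\,a(y,z)\quad\text{whenever $y$ is at bounded distance from $[x,z]$}.
\end{equation}

Fix $o\in\widetilde K$, write $|\sigma|=d(o,\sigma o)$ for $\sigma\in\Gamma$, and set
$$Z(s)=\sum_{|\sigma|\ge s}a(o,\sigma o),\qquad z(s)=Z(s)-Z(s+1).$$
Integrating \eqref{area} over $x\in K$, we get for large $s$
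\begin{equation}\label{ZV}
Z(s+C)\lesssim\int_s^\infty V(\ell)\,d\ell\lesssim Z(s-C).
\end{equation}
In particular $Z$ is finite, and $\limsup s^{-1}\log Z(s)=-Q$. We claim that, for $s,s'\ge0$,
\begin{equation}\label{fekete}
Z(s+s'+C)\le CZ(s)Z(s'),\qquad z(s)Z(s')\le CZ(s+s'-C).
\end{equation}

Every point of a segment between orbit points is at bounded distance from $\Gamma o$. So an element of length at least $s+s'+C$ can be written as $\sigma\tau$, with $|\sigma|\ge s$, $|\tau|\ge s'$, and $\sigma o$ at bounded distance from $[o,\sigma\tau o]$. The first inequality follows from \eqref{mult}.

For the second, we need a finite set $F\subset\Gamma$ with the following property. For all $\sigma,\tau$, there are $\iota\in F$ and a sign such that $\sigma o$ is at bounded distance from $[o,\sigma\iota\tau^{\pm1}o]$. If $\Gamma$ is cyclic, it translates an axis, and we take $\iota=1$ and the appropriate sign.

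Otherwise the convex co-compact group $\Gamma$ has no fixed point in $\widetilde M\cup\partial_\infty\widetilde M$. Fix a metric on this compact space. By compactness, there are $F$ and $\epsilon>0$ such that $\{\iota^{-1}p:\iota\in F\}$ has diameter at least $2\epsilon$ for every $p$. So some $\iota^{-1}\sigma^{-1}o$ is at least $\epsilon$ away from $\tau o$ in this metric. The segment joining these two points then passes at bounded distance from $o$. Translating by $\sigma\iota$ gives the property.

If $s\le|\sigma|<s+1$, the product $\sigma\iota\tau^{\pm1}$ determines $\sigma$, and hence $\tau$, up to boundedly many choices. Its length is at least $|\sigma|+|\tau|-C$. So \eqref{mult} gives the second inequality in \eqref{fekete}.

Iterating \eqref{fekete}, we find for $s>C$ and $m\ge1$ that
$$Z(m(s+C))\le(CZ(s))^mZ(0),\qquad Z(m(s-C))\ge(z(s)/C)^mZ(0).$$
Let $m\to\infty$, and use that $Z$ is non-increasing. We obtain $Z(s)\gtrsim e^{-Qs}$ and $z(s)\lesssim e^{-Qs}$. Summing the latter bound gives $Z(s)\asymp e^{-Qs}$, and so $\int_s^\infty V\asymp e^{-Qs}$ by \eqref{ZV}. Finally, $V$ is non-increasing, so for a large fixed $L$,
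$$e^{-Qs}\lesssim\frac1L\int_s^{s+L}V(\ell)\,d\ell\le V(s)\le\int_{s-1}^\infty V(\ell)\,d\ell\lesssim e^{-Qs}.$$
This completes the proof. \qed

\end{document}
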